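# A Sharp Threshold for the Entropy Production Peak in Black Hole Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy production rate of a metastable RN-AdS black hole has been reported to peak at the moment of the phase transition. We determine when this peak exists. For the Fokker-Planck dynamics with barrier $\Delta G$ and weak noise $D$, we prove that the rate decreases strictly at all times if $\Delta G\ge(2+\delta)D\ln(1/D)$, and that it has a peak if $\Delta G\le(2-\delta)D\ln(1/D)$. Both statements hold uniformly from coexistence to the spinodal. For barriers of order $D\ln(1/D)$ we obtain the time and height of the peak, which occurs while the transition probability is still vanishingly small. At any fixed temperature and sufficiently weak noise, the Shannon entropy peaks during the transition but the entropy production rate does not.

## 1 Introduction

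Black hole thermodynamics began as a theory of equilibrium states. Once the cosmological constant was read as a pressure [1], the Reissner-Nordström anti-de Sitter (RN-AdS) black hole was recognized to have a first-order transition of Van der Waals type between small and large horizons [2]. The free energy landscape turned this static picture into a kinetic one, in which the horizon radius diffuses between two wells [3,4]. Escape times and the slowing down near spinodal and critical points have since been studied within this model [4–6].

Attention has recently moved to irreversibility. Wang, Ma, He and Wu [7] solved the Fokker-Planck equation numerically at one temperature and pressure. With noise comparable to the barrier they found a peak of the entropy production rate, and concluded that it is synchronized with the transition and with the peak of the Shannon entropy. Later work derived fluctuation theorems [8], and the total dissipation and its optimal control [9]. For general Markov dynamics, the entropy production rate is known not to be monotone in all cases [10,11]. None of these works gives a criterion for the peak.

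We obtain a sharp criterion at weak noise. The peak is present below $\Delta G=2D\ln(1/D)$ and absent above it, up to a relative error that vanishes with $D$. The observation of [7], made at $\Delta G\lesssim D$, lies on the side where a peak is present. The synchronization inferred from it is not a general property of the transition.

Section 2 fixes the model. Section 3 derives pointwise estimates for the probability distribution. Section 4 proves the criterion and compares it with the Shannon entropy. Section 5 concludes.

## 2 Set up

### 2.1 Reissner-Nordström-AdS Black Hole

At unit charge the generalized free energy is [4]

$$G(r)=\frac r2+\frac1{2r}+\frac{4\pi}{3}Pr^3-\pi Tr^2,\qquad r>0. \tag{1}$$

We fix $P<P_c=1/(96\pi)$ and let $T\in[T_0,T_{sp})$. Here $T_0$ is the coexistence temperature and $T_{sp}$ is the spinodal temperature at which the small black hole disappears. The minima $r_s<r_l$ are separated by the maximum $r_m$. We write

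$$\alpha=G''(r_s),\quad \beta=-G''(r_m),\quad \alpha_l=G''(r_l),\quad \Delta G=G(r_m)-G(r_s),\quad x=r-r_s .$$

The positive constants $c,C$ may depend on $P$ and on fixed auxiliary parameters, but not on $T$ or $D$. The symbol $\asymp$ means equality up to such constants. All limits are taken as $D\to0$, uniformly in $T$.

The force factorizes as

$$r^2G'(r)=4\pi P(r-r_s)(r-r_m)(r-r_l)(r+d), \tag{2}$$

with $r_s\asymp d\asymp r_l-r_m\asymp1$. Hence

$$r_m-r_s\asymp\alpha\asymp\beta,\qquad \Delta G\asymp\alpha^3,\qquad \alpha_l\asymp1. \tag{3}$$

Since $G''''>0$, the curvature $G''$ is convex. It is bounded below by $-K$ with $K\le C$. Moreover $G'''\le-c$ on $(0,r_s]$ and $G'''\ge c$ on $[r_l,\infty)$.

Put $\gamma=\min(\alpha,\beta,\alpha_l)$ and $g=\gamma/\alpha\in[c,1]$. The spinodal limit is $\alpha\to0$. In this limit $\beta/\alpha\to1$, $g\to1$, and $G(r_s)-G(r_l)\ge c$.

### 2.2 Fokker-Planck Equation

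As in [7], the density obeys

$$\partial_tp=-\partial_rJ,\qquad J=-G'p-D\,\partial_rp,\qquad p(r,0)=\delta(r-r_s),$$

with zero flux at both ends. We denote the corresponding Langevin process by $X_t$ and define

$$B=\frac{\Delta G}{D},\qquad L=\ln\frac1D,\qquad \sigma=\sqrt{D/\alpha}\asymp\alpha B^{-1/2}.$$

Let $\mu(r)\propto e^{-G/D}$ be the equilibrium density, $\mu(A)$ the mass of a set $A$, $\mu_s=\mu(0,r_m)$ and $\mu_l=1-\mu_s$. Norms refer to $L^2(\mu)$ unless marked otherwise. Dots denote time derivatives.

The ratio $h=p/\mu$ satisfies $\dot h=\mathcal Ah$ with $\mathcal A=D\partial_r^2-G'\partial_r$, so

$$h(r,t)=\sum_{n\ge0}\varphi_n(r_s)\varphi_n(r)e^{-\lambda_nt},\qquad 0=\lambda_0<\lambda_1<\cdots,$$

with orthonormal eigenfunctions $\varphi_n$. Both ends are entrance boundaries. For $t>0$, the function $h$ is therefore bounded above and away from zero, and its time derivatives are bounded. Since $\mu$ vanishes faster than any power at the ends, no boundary terms arise below.

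The Shannon entropy and the entropy production rate are

$$S=-\int p\ln p\,dr,\qquad \Pi=\int\frac{J^2}{Dp}\,dr=D\int\frac{h'^2}{h}\,d\mu=-\int\dot h\ln h\,d\mu .$$

Differentiation and Bochner's identity [12] give two expressions for the slope. With $u=\ln h$,

$$-\dot\Pi=\int\Big(\frac{\dot h^2}{h}+\ddot h\ln h\Big)d\mu=2D\int p\,\big(Du''^2+G''u'^2\big)\,dr. \tag{4}$$

## 3 Stochastic Dynamics of Phase Transitions

The sign of $\dot\Pi$ is decided by exponentially small terms, and $\ln h$ is sensitive to regions where $h$ is tiny. We therefore need estimates that are relative and pointwise.

### 3.1 Relaxation Spectrum

Let $\psi_-(r,z)$ and $\psi_+(r,z)$ solve $\mathcal A\psi=z\psi$, with value one and zero flux at $0$ and at $\infty$ respectively. We use the classical product formulas for one-dimensional diffusions (see [13,14]):

$$\psi_\mp(r,z)=\prod_\nu\Big(1+\frac z\nu\Big),\qquad \int_r^\infty\psi_+\,d\mu=\mu(r,\infty)\prod_\xi\Big(1+\frac z\xi\Big). \tag{5}$$

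Here $\nu$ runs over the eigenvalues of $-\mathcal A$ on $(0,r)$, respectively $(r,\infty)$, with a Dirichlet condition at $r$. The $\xi$ are the positive Neumann eigenvalues on $(r,\infty)$. Each formula holds because the logarithmic $z$-derivative of a Wronskian is the trace of the resolvent.

The Laplace transform of $h$ is the Green function, so

$$\hat h(r,z)=\frac{\prod_{n\ge0}(1+z/\nu_n(r))}{z\prod_{n\ge1}(1+z/\lambda_n)}. \tag{6}$$

The $\nu_n(r)$ are the ordered Dirichlet eigenvalues on the complement of the interval between $r_s$ and $r$. The term of first order in $z$ in (5) gives the eigentime identity [14]

$$\sum_\xi\frac1\xi=\frac1D\int_r^\infty\frac{\mu(r,y)\,\mu(y,\infty)}{\mu(r,\infty)\,\mu(y)}\,dy. \tag{7}$$

Its value at $r=0$ is $\mathcal T=\sum_{n\ge1}1/\lambda_n$.

Let $\omega_0\le\omega_1\le\cdots$ be the spectrum with Dirichlet conditions at $r_s$ and $r_l$. Define

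$$I=\frac1D\sum_U\iint_{U\times U}e^{-|G(r)-G(y)|/D}\,dr\,dy,$$

where $U$ runs over the four intervals on which $G$ is monotone.

**Lemma 1.**

(i) $I\le C\alpha^{-1}\ln B$ for $B\ge2$, and $I\le C(L/D)^{1/3}$ for $B\le L$. For $B\ge2$ and small $\alpha$, the part of $I$ with $r,y\ge r_s+\sqrt\alpha$ is at most $C(\alpha^{-1/2}+L)$.

(ii) $\lambda_{n+2}\ge\omega_n$, $\nu_{n+1}(r)\ge\omega_n$ and $\sum1/\omega_n\le I$.

(iii) As $B\to\infty$, $\omega_0\ge(1-o(1))\gamma$ and $\lambda_1\asymp\alpha e^{-B}$.

*Proof.* (i) On the two inner intervals, $G'$ is a cubic $w$ times a factor of order one. Equivalence of norms on cubics gives

$$|G(y)-G(r)|\ge c\sum_j|w^{(j)}(r)|\,|y-r|^{j+1}.$$

On the outer intervals, symmetry lets us take $y$ farther from the minimum than $r$. Then

$$G(y)-G(r)\ge|G'(r)||y-r|+c\alpha|y-r|^2+c|y-r|^3 .$$

Integrating over $y$ yields $I\le C\int\min(1/|G'|,Y)\,dr$. One may take $Y=D^{-2/3}$ in all cases, and $Y=(D\alpha)^{-1/2}$ when $B\ge2$.

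By (2), the second choice gives $C\alpha^{-1}\ln B$ from the region around $r_s,r_m$ and $CL$ from the rest. By (3), $L\le C\alpha^{-1}\ln B$. For $B\le L$, use the first choice and split the integral at $|x|=C(DL)^{1/3}$. The last claim follows from $|G'|\asymp x^2$ for $\sqrt\alpha\le x\le c$.

(ii) The eigenvalue inequalities follow from min-max, since each Dirichlet point is one linear constraint. The trace is the $\mu$-integral of the diagonal Green function. This function is at most $|\int_{r_0}^r dy/(D\mu(y))|$, where $r_0$ is the minimum whose basin contains $r$. Its integral is at most $I$.

(iii) On $(0,r_s)$ the function $|x|$ satisfies $-\mathcal A|x|\ge\alpha|x|$, so the Dirichlet spectrum there lies in $[\alpha,\infty)$. Likewise the spectrum on $(r_l,\infty)$ lies in $[\alpha_l,\infty)$.

On $(r_s,r_l)$, the operator $-\mathcal A$ is unitarily equivalent to $-D\partial_r^2+G'^2/(4D)-G''/2$. Apply IMS localization [15] at radius $R\sigma$ around the three critical points, with error $C\alpha/R^2$. The three localized operators are bounded below by harmonic oscillators with ground energies $(1-o(1))$ times $\alpha,\beta,\alpha_l$. The first and third carry a Dirichlet condition at the center. Elsewhere the potential exceeds $cR^2\alpha$ by (2). Taking $R$ large proves the bound on $\omega_0$.

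Splitting (7) over the four intervals gives, for every $B$,

$$\mathcal T\le I+\mathcal K,\qquad \mathcal K=\frac{\mu_s}{D}\int_{r_s}^{r_l}\frac{dr}{\mu(r)}. \tag{8}$$

For $B\to\infty$, the neighborhood of $r_m$ gives $\mathcal T\ge(1-o(1))\mu_l\mathcal K$. Laplace's method gives $\mu_l\ge c$ and $\mathcal K\sim2\pi e^B/\sqrt{\alpha\beta}$. Finally, $|\mathcal T-1/\lambda_1|\le I$ by (ii). ∎

When $\mu_l\to1$, this argument recovers Kramers' rate $\lambda_1\sim\sqrt{\alpha\beta}\,e^{-B}/2\pi$ [16].

We also need a bound at the starting point. One has $\hat h(r_s,z)=\sup_f f(r_s)^2/(z\|f\|^2+D\|f'\|^2)$. The Sobolev inequality on $|x|\le\sqrt{D/z}$ then gives

$$\hat h(r_s,1)\le\frac{C}{\mu(r_s)\sqrt D},\qquad \hat h(r_s,\alpha)\le\frac{C}{\alpha\mu_s}\quad(B\ge1). \tag{9}$$

The spectral expansion also gives $h(r_s,t)\le(z+1/t)\hat h(r_s,z)$ for every $z>0$.

### 3.2 Dynamics from the Metastable State

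Fix small $\delta,\delta_1,\theta>0$. Throughout this subsection $D$ is small and

$$B\ge\delta L,\qquad s\equiv\alpha t\ge\delta_1B,\qquad k\equiv\lambda_1/\alpha\asymp e^{-B}.$$

Thus $t\gg I$, and every power of $B$ or $s$ is $e^{o(s)}$.

#### 3.2.1 Phase Transition

Split off the two slow modes:

$$h=h_0+\eta,\qquad h_0=1+\varphi_1(r_s)\varphi_1(r)e^{-\lambda_1t}.$$

Set $H=h_0(r_s,t)$, $\Psi=\ln(H/h_0)$ and $q=\int_{r_m}^\infty h_0\,d\mu$.

**Lemma 2.** With $\rho=e^{-(1-\theta)gs}$, for all $r$ and $j=0,1,2$,

$$|\partial_t^j\eta|\le\alpha^j\rho\,h_0. \tag{10}$$

The function $h_0$ decreases in $r$ and satisfies

$$\max\Big(1-e^{-ks/2},\ \frac{\lambda_1e^{-2ks}}{\nu_0(r)}\Big)\le h_0\le2H\le\frac C{\mu_s}, \tag{11}$$

$$\Big\|\varphi_1(r_s)\varphi_1-\frac{\mu_l}{\mu_s}1_{r<r_m}+1_{r>r_m}\Big\|_{L^1(\mu)}\le C\lambda_1I. \tag{12}$$

Furthermore,

$$q\le Cks,\qquad \int_0^{r_m}h_0|\Psi|\,d\mu\le Cks,\qquad N\equiv\int h_0|\Psi|\,d\mu\le\frac{Cks}{D}. \tag{13}$$

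*Proof.* Write (6) as

$$\hat h=\frac{1+z/\nu_0}{z(1+z/\lambda_1)}E(z),\qquad E(z)=\prod_{n\ge1}\frac{1+z/\nu_n}{1+z/\lambda_{n+1}} .$$

By Lemma 1, $E(-\lambda_1)=e^{O(\lambda_1I)}$. The residues at $0$ and $-\lambda_1$ therefore give

$$h_0=1-e^{-\lambda_1t'}+\frac{\lambda_1}{\nu_0}e^{-\lambda_1t'},\qquad t'=t+O(I). \tag{14}$$

This proves the lower bound in (11). It also gives $h_0\ge c\lambda_1(\alpha^{-1}+\nu_0^{-1})e^{-2ks}$.

The remainder $\eta$ is the inverse Laplace integral along the rays $z=-(1-\theta/2)\gamma+ye^{\pm3\pi i/4}$, $y\ge0$. On these rays $|1+z/\lambda_n|\ge c$ for $n\ge2$. Hence $|1+z/\lambda_n|^{-1}\le1+C|z|/\lambda_n$, and

$$|\hat h|\le C\lambda_1(\alpha^{-1}+\nu_0^{-1})\,|z|^{-1}e^{CI|z|}.$$

Since $t\gg I$, the integral converges and

$$|\partial_t^j\eta|\le\alpha^jB^C\lambda_1(\alpha^{-1}+\nu_0^{-1})\,e^{-(1-\theta/2)gs}.$$

Comparison with the lower bound on $h_0$ proves (10).

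At $r=r_l$ we have $\nu_0\ge\omega_0$, so the residue gives $\varphi_1(r_s)\varphi_1(r_l)=-1+O(\lambda_1I)$. The eigenfunction $\varphi_1$ has one zero and is therefore monotone. We choose it decreasing.

By (5) at $z=-\lambda_1$, the relative variation of $\varphi_1$ on each outer interval is $O(\lambda_1I)$. This gives $h_0\le2H$. On the inner intervals, $D\mu|\varphi_1'|\le\lambda_1\|\varphi_1\|_{L^1}$.

Let $\bar\varphi$ equal $\varphi_1(r_s)$ for $r<r_m$ and $\varphi_1(r_l)$ for $r>r_m$. The two estimates give $\|\varphi_1-\bar\varphi\|_{L^1}\le C\lambda_1I\|\bar\varphi\|_{L^1}$. Since $\int\varphi_1\,d\mu=0$, it follows that $\varphi_1(r_s)^2=(\mu_l/\mu_s)(1+O(\lambda_1I))$. This proves (12) and the bound on $H$.

The first two bounds in (13) follow from (12) and $v|\ln v|\le2|1-v|$ for $0<v\le2$. The third follows from them, because $|\Psi|\le C/D$ by (11). ∎

#### 3.2.2 Relaxation within the Well

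In a harmonic well, a distribution started at the minimum does not excite the mode of rate $\alpha$. The asymmetry $G'''(r_s)\ne0$ does excite it, and this determines the constant in the threshold.

**Lemma 3.**

$$\frac{\|\dot\eta\|^2}{H}\ge\alpha^2e^{-2(1+\theta)s},\qquad \frac{D\|h'\|^2}{H}\ge\alpha e^{-2(1+\theta)s},\qquad \|\ddot\eta\|\le C\alpha\|\dot\eta\|. \tag{15}$$

*Proof.* Let $\kappa=G'''(r_s)/2\asymp-1$. Let $\chi$ be a smooth cutoff supported in $|x|\le c\alpha$ and equal to one on half of that interval. Take

$$f=\chi\cdot\Big(x-\frac{\kappa x^2}{\alpha}+\frac{2\kappa D}{\alpha^2}\Big).$$

Where $\chi=1$, direct substitution gives $(\mathcal A+\alpha)f=O(|x|^3/\alpha)$. The cutoff terms have relative weight $e^{-cB}$. Hence

$$\|f\|\le C\sqrt{\mu_s}\,\sigma,\qquad \|(\mathcal A+\alpha)f\|\le C\sqrt{\mu_s}\,\sigma^3/\alpha,\qquad |f(r_s)|\asymp\sigma^2/\alpha .$$

Expand $f(r_s)=\sum\varphi_n(r_s)\langle\varphi_n,f\rangle$, and let $W$ be the set of $n$ with $|\lambda_n-\alpha|\le\theta\alpha/2$. By Cauchy-Schwarz and (9), the terms outside $W$ contribute at most

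$$\|(\mathcal A+\alpha)f\|\Big(\sum_{n\notin W}\frac{\varphi_n(r_s)^2}{(\lambda_n-\alpha)^2}\Big)^{1/2}\le\frac{C\sigma^3}{\alpha^2}=o(|f(r_s)|).$$

Therefore

$$\sum_{n\in W}\varphi_n(r_s)^2\ge\frac{f(r_s)^2}{4\|f\|^2}\ge\frac{c}{B\mu_s}.$$

The first two inequalities follow by keeping these modes in the spectral sums.

For the third, the modes with $\lambda_n\le6\alpha$ contribute at most $36\alpha^2\|\dot\eta\|^2$ to $\|\ddot\eta\|^2$. By (9) the others contribute at most $C\alpha^4e^{-6s}/\mu_s$, which is smaller. ∎

#### 3.2.3 Build-up of the Flux

**Lemma 4.** Suppose also that $B\le2L$, and put $b=r_s+\sqrt\alpha$. For $r\ge b$,

$$\int_r^\infty(\ddot\eta+\lambda_1\dot\eta)\,d\mu\ \ge\ \tfrac14\,\mu(r,\infty)\,\lambda_1\alpha\,e^{-(1+\theta)s}. \tag{16}$$

*Proof.* Here $\alpha^3\le CDL$, so $\alpha L\to0$ and $b>r_m$. The operator $\partial_t^2+\lambda_1\partial_t$ annihilates $h_0$. By (5) and (6), the left side of (16) equals $\lambda_1\mu(r,\infty)F(t)$, where

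$$\hat F(z)=\frac{\prod_{n\ge0}(1+z/\zeta_n)}{\prod_{n\ge2}(1+z/\lambda_n)} .$$

The ordered sequence $\zeta_n$ combines the Dirichlet eigenvalues on $(0,r_s)$ with the positive Neumann eigenvalues on $(r,\infty)$. The former are at least $\alpha$. The latter are much larger than $\alpha$, by (7) and Lemma 1(i). We show that $F$ is a probability density, using the pairing of eigenvalues familiar from hitting time distributions [13].

Let $r_1\in(r_s,r_m)$ be the point where $G''=\alpha/10$. We need four Dirichlet eigenvalue bounds. All cutoffs below have width $c\alpha$.

- On $(r_s,r_1)$ there is an eigenvalue below $\alpha$. Since $xG'\le\alpha x^2-cx^3$ near $r_s$, a cutoff of $x$ has Rayleigh quotient at most $\alpha-c\sigma$.
- On $(r_1,b)$ there is an eigenvalue below $(1+\theta)\alpha$. Since $\mathcal Ae^{G/D}=G''e^{G/D}$, a cutoff of $e^{G/D}$ around $r_m$ has quotient $(1+o(1))\beta$.
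- On $(b,\infty)$, the test function $\min((r-b)/D,1)$ gives an eigenvalue at most $C\mu(b)\le e^{-c/D}$.
- On $(r_s,b)$ there are three eigenvalues below $C_0\alpha$ for some constant $C_0$. Take three disjoint bumps of width $\sigma$ near $r_s$.

Let $n(\lambda)$ and $m(\lambda)$ count the $\lambda_n\le\lambda$ and the $\zeta_n\le\lambda$. By min-max, $n(\lambda)$ is at least the sum of the Dirichlet counts over disjoint intervals.

For $\lambda<C_0\alpha$, the count $m$ comes from $(0,r_s)$ alone, and we use the first three bounds. For $\lambda\ge C_0\alpha$ we use the fourth. In that case we also use interlacing: the Dirichlet count on $(r,\infty)$ is at least the number of positive Neumann eigenvalues. The result is

$$n(\lambda)\ge m(\lambda)+2\quad(\lambda\ge\alpha),\qquad n(\lambda)\ge m(\lambda)+3\quad(\lambda\ge(1+\theta)\alpha).$$

Let $j$ be the number of $\zeta_n$ below $(1+\theta)\alpha$. Then $\zeta_n\ge\lambda_{n+2}$ for $n<j$, and $\zeta_n\ge\lambda_{n+3}$ for $n\ge j$. The unpaired eigenvalue $\lambda_*=\lambda_{j+2}$ lies in $[\alpha/2,(1+\theta)\alpha]$.

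For $\zeta\ge\lambda$, the factor

$$\frac{1+z/\zeta}{1+z/\lambda}=\frac\lambda\zeta+\Big(1-\frac\lambda\zeta\Big)\frac1{1+z/\lambda}$$

is the Laplace transform of a nonnegative random variable of mean at most $1/\lambda$. Thus $F$ is the density of an exponential variable of rate $\lambda_*$ plus an independent variable $Z\ge0$ of mean at most $I$. Markov's inequality gives

$$F(t)\ge\lambda_*e^{-\lambda_*t}\Pr(Z\le t)\ge\tfrac14\alpha e^{-(1+\theta)s}.\qquad∎$$

## 4 Entropy and Irreversibility

We say that $\Pi$ has a peak if $\Pi(t')<\Pi(t'')$ for some $0<t'<t''$. Since $\Pi\to0$ as $t\to\infty$, it then has a local maximum.

**Theorem.** Fix $P<P_c$ and $0<\delta\le1/10$. There is $D_0>0$ such that the following hold for all $D<D_0$ and all $T\in[T_0,T_{sp})$.

(a) If $B\ge(2+\delta)L$, then $\dot\Pi(t)<0$ for every $t>0$.

(b) If $B\le(2-\delta)L$, then $\Pi$ has a peak.

(c) If $\delta L\le B\le(2-\delta)L$, then $\Pi$ has a local maximum at a time $t_\Pi$ with

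$$\alpha t_\Pi=\min(B,L)+o(L),\qquad \Pi(t_\Pi)\sim\lambda_1\frac{G(r_s)-G(r_l)}{D},\qquad \Pr(X_{t_\Pi}>r_m)\asymp Le^{-B},$$

and $\Pi$ decreases for all $t\ge(1+o(1))t_\Pi$.

The mechanism is a competition between three contributions to $\dot\Pi/\alpha^2$ near the spinodal:

- relaxation in the small well, of size $-e^{-2s}$;
- the falling entropy gain per escape, of size $-e^{-B}/s$;
- the growing flux into the large well, of size $+e^{L-B-s}$.

The third exceeds the first when $s>B-L$, and the second when $s<L$. These conditions are compatible only for $B<2L$. We now give the proof.

### 4.1 High Barrier: Monotone Dissipation

**Late times.** Let $s\ge\delta_1B$. Since $\int\ddot\eta\,d\mu=0$, the first formula in (4) becomes

$$-\dot\Pi=A_1+A_2+A_3+A_4-\int\ddot\eta\,\Psi\,d\mu, \tag{17}$$

where

$$A_1=\int\frac{\dot h^2}{h}\,d\mu,\qquad A_2=\lambda_1^2\int(h_0-1)\ln h_0\,d\mu\ge0,$$

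$$A_3=\int\ddot h_0\ln\Big(1+\frac\eta{h_0}\Big)d\mu,\qquad A_4=\int\ddot\eta\ln\Big(1+\frac\eta{h_0}\Big)d\mu .$$

By (10), (12) and (13), $\int_{r_m}^\infty\dot h\,d\mu\ge c\lambda_1e^{-ks}$ and $\int_{r_m}^\infty h\,d\mu\le Cks$. Cauchy-Schwarz gives $A_1\ge c\alpha^2ke^{-2ks}/s$.

By (10), $|A_3|\le4\rho\lambda_1^2$ and $|\int\ddot\eta\Psi\,d\mu|\le\alpha^2\rho N$.

In $A_4$, expand the logarithm and replace $1/h_0$ by $1/H$. The replacement costs at most

$$C\alpha^2\rho^2\int h_0\,|1-h_0/H|\,d\mu\le C\alpha^2\rho^2N .$$

Self-adjointness gives $\int\ddot\eta\,\eta\,d\mu=\|\dot\eta\|^2$. Lemmas 1 and 3 give $\|\ddot\eta\|\|\eta\|\le C\|\dot\eta\|^2$. Hence

$$A_4\ge(1-C\rho)\frac{\|\dot\eta\|^2}H-C\alpha^2\rho^2N .$$

Collecting the terms,

$$-\frac{\dot\Pi}{\alpha^2}\ \ge\ \frac12e^{-2(1+\theta)s}+\frac{ck\,e^{-2ks}}{s}+\frac{A_2}{\alpha^2}-Cks\,e^{L-(1-\theta)gs}. \tag{18}$$

If $(1-2\theta)gs\ge L$, the ratio of the last term to the second is at most $Cs^2e^{2ks-\theta gs}\to0$.

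Otherwise, the ratio of the last term to the first is at most $CL\exp[-B+(2+7\theta)L/g]$. This tends to zero if $B\ge3L/g$. If $B<3L/g$, then $\alpha^3\le CDL$, so $g\to1$. The ratio again tends to zero when $B\ge(2+\delta)L$ and $\theta<\delta/10$.

Thus in case (a), $\dot\Pi<0$ for $t\ge t_1=\delta_1B/\alpha$, for any fixed $\delta_1>0$.

**Early times.** For an interval $A$, write $\Pi_A=D\int_Ah'^2/h\,d\mu$ and $p_A=\Pr(X_t\in A)$. With $r_1$ defined by $G''(r_1)=\alpha/10$ as above, the second formula in (4) gives

$$\dot\Pi\le-\frac\alpha5\Pi+C\,\Pi_{(r_1,\infty)}. \tag{19}$$

We estimate the last term with the reverse logarithmic Sobolev inequality [12, Theorem 5.5.2]. For $f>0$ and $f_\tau=e^{\tau\mathcal A}f$, it states that

$$\frac{Df_\tau'^2}{f_\tau}\le\Big(\frac1\tau+2K\Big)\Big[e^{\tau\mathcal A}(f\ln f)-f_\tau\ln f_\tau\Big].$$

Its proof requires only $|f_\tau'|\le e^{K\tau}e^{\tau\mathcal A}|f'|$. This holds here by driving two trajectories with the same noise, since $G''\ge-K$.

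Take $\tau=t/2$ and $f=h(\cdot,\tau)$, and integrate over $A$. Jensen's inequality and $\|f\|^2=h(r_s,t)$ give

$$\int_Ae^{\tau\mathcal A}(f\ln f)\,d\mu\le p_A\ln\frac{h(r_s,t)}{p_A},\qquad -\int_Ah\ln h\,d\mu\le p_A\ln\frac{\mu(A)}{p_A}.$$

Therefore, for every $t>0$ and every barrier,

$$\Pi_A\le\Big(\frac2t+2K\Big)\,p_A\ln\frac{h(r_s,t)\,\mu(A)}{p_A^2}. \tag{20}$$

Let $a\in\{r_1,r_m\}$ and $B_a=(G(a)-G(r_s))/D$. The Laplace transform of the hitting time of $a$ is $\psi_-(r_s,z)/\psi_-(a,z)$. Hence $\Pr(X_t>a)\le e\,\psi_-(r_s,1/t)/\psi_-(a,1/t)$. For $y_1<y_2$ and $z>0$, the equation for $\psi_-$ implies

$$\frac{\psi_-(y_2,z)}{\psi_-(y_1,z)}\ge\frac zD\iint_{y_1<y<y'<y_2}\frac{\mu(y)}{\mu(y')}\,dy\,dy'.$$

On $(r_s,r_s+\sigma)$ the right side is at least $cz/\alpha$. On $(r_s+\sigma,a)$, restrict to $y<r_s+2\sigma$ and $y'>a-D/\alpha^2$. Since $|G'|\le C\alpha^2$ on $(r_s,r_m)$, the right side is at least $c(z/\alpha)B^{-1/2}e^{B_a}$. Multiplying the two bounds,

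$$\Pr(X_t>a)\le Cs^2\sqrt B\,e^{-B_a}.$$

Insert this in (20) for $A=(r_1,r_m)$ and $A=(r_m,\infty)$. We use $h(r_s,t)\le C(1+1/s)/\mu_s$, $\ln(1/\mu_s)\le C/D$ and $\alpha^2\ge cD^{2/3}$. For all $0<s\le B$ this gives

$$\Pi_{(r_1,\infty)}\le\alpha^2B^C\big(e^{-B_{r_1}+2L/3}+e^{-B+5L/3}\big).$$

Since $B\ge2L$, the second exponent is at most $-B/6$.

For the first exponent, if $\alpha$ is bounded below, then $B_{r_1}\ge cB$ and $L=o(B)$. As $\alpha\to0$ the barrier becomes cubic, $(r_1-r_s)/(r_m-r_s)\to0.45$, and

$$B_{r_1}/B\to3(0.45)^2-2(0.45)^3>0.42>\tfrac13 .$$

In both cases $\Pi_{(r_1,\infty)}\le\alpha^2e^{-c_2B}$, where $c_2>0$ depends only on $P$.

On the other hand, (10), (11) and (15) give

$$\Pi(t_1)\ge\frac{D\|h'\|^2}{3H}\ge\alpha e^{-3\delta_1B}.$$

Choose $\delta_1=c_2/4$. Then (19) shows that $\dot\Pi(t)<0$ whenever $t\le t_1$ and $\Pi(t)\ge\Pi(t_1)$. Following $\Pi$ backward from $t_1$, this condition persists on all of $(0,t_1]$. Part (a) is proved.

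### 4.2 Logarithmic Barrier: Position of the Peak

Let $\delta L\le B\le(2-\delta)L$, so that $g\to1$. Fix $0<\varepsilon<\delta/2$ and $\theta\ll\varepsilon$, and take $\delta_1=\varepsilon/2$. For $\varepsilon L\le s\le3L$ we have $ks\to0$ and $\rho\le e^{-(1-2\theta)s}$.

Jensen's inequality and (11) give $0\le-\int\ln h_0\,d\mu\le CL$. Together with (12) and (13), this yields

$$\int(h_0-1)\ln h_0\,d\mu=\ln H+O(N+L)\sim\frac{G(r_s)-G(r_l)}{D}. \tag{21}$$

Thus $A_2\asymp\alpha^2k^2e^L$. By (10) and (11),

$$A_1\le4\lambda_1^2\int\frac{d\mu}{h_0}+4\alpha^2\rho^2\le C\alpha^2\Big(\frac ks+\rho^2\Big),\qquad |A_4|\le2\alpha^2\rho^2 .$$

It remains to bound the last term of (17) from below. Replacing $\ddot\eta$ by $\ddot\eta+\lambda_1\dot\eta$ changes it by at most $\lambda_1\alpha\rho N\le\alpha^2k^2e^L$. Split the increasing function $\Psi$ as

$$\Psi=\min(\Psi,\Psi(b))+(\Psi-\Psi(b))_+ .$$

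The proof of Lemma 4 showed that $\nu_0(b)\le C\mu(b)$. With (11), this gives

$$\Psi(b)\le\ln\frac{C\mu(b)}{\mu_s\lambda_1}\le\frac{C\alpha^{3/2}}D+CL\le D^{-2/3}.$$

By (10) and (13), the first piece of $\Psi$ contributes at most $C\alpha^2\rho\,ks\,e^{2L/3}$ in absolute value.

The second piece contributes

$$\int_b^\infty\Psi'(r)\Big[\int_r^\infty(\ddot\eta+\lambda_1\dot\eta)\,d\mu\Big]dr .$$

The integrand is nonnegative by Lemma 4, so we may restrict to $r\le r_l$, where $\mu(r,\infty)\ge c$. Since $h_0(r_l,t)\le1$, we have $\Psi(r_l)-\Psi(b)\ge\ln H-D^{-2/3}\ge c/D$. Altogether,

$$\frac{\dot\Pi}{\alpha^2}\ \ge\ ck\,e^{L-(1+\theta)s}-C\Big(\rho^2+\frac ks+k^2e^L+ks\rho\,e^{2L/3}\Big). \tag{22}$$

The positive term dominates the first three errors when, respectively,

$$s\ge B-L+\varepsilon L,\qquad s\le L-\varepsilon L,\qquad s\le B-\varepsilon L .$$

It dominates the fourth because $3\theta s<L/4$. Hence $\dot\Pi>0$ on the nonempty interval

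$$(B-L)_++\varepsilon L\ \le\ s\ \le\ \min(B,L)-\varepsilon L .$$

Conversely, (18) gives $\dot\Pi<0$ for $s\ge\min(B,L)+\varepsilon L$. For $s\ge L+\varepsilon L$, its second term dominates the negative one, as before. For $B+\varepsilon L\le s\le L+\varepsilon L$, the term $A_2$ does so. Since $\varepsilon$ is arbitrary, this locates the peak.

For its height, write

$$\Pi=\lambda_1\int(h_0-1)\ln h_0\,d\mu+\int\dot\eta\,\Psi\,d\mu-\int\dot h\ln\Big(1+\frac\eta{h_0}\Big)d\mu .$$

The last two terms are bounded by $\alpha\rho N+C\rho\lambda_1+C\alpha\rho^2$, which is $o(\lambda_1/D)$ at $t_\Pi$. Equation (21) now gives the height. Equations (10) and (12) give $\Pr(X_{t_\Pi}>r_m)\sim\lambda_1t_\Pi\asymp Le^{-B}$. This proves (c), and (b) for $B\ge\delta L$.

### 4.3 Low Barrier

Let $B\le L/10$. We compare $\Pi(1)$ with later values.

On $0\le x\le D^{1/3}$, the drift obeys $-G'\le CD^{2/3}$. Comparison with Brownian motion shows that $x$ reaches $D^{1/3}$ before time $1$ with probability at most $\exp(-cD^{-1/3})$.

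Apply (20) at $t=1$ to $A=(0,r_s+D^{1/3})$ and to its complement. By (9), $h(r_s,1)\mu(A)\le CD^{-1/2}$ and $h(r_s,1)\le e^{C/D}$. Therefore $\Pi(1)\le CL$.

Next, $G(r)-G(r_s)\ge c|x|^3$ on $(0,r_s)$, and $G(r_m)-G(r)\ge c(r-r_m)^3$ on $(r_m,r_l)$. With (8) and Lemma 1(i), this gives

$$\mathcal T\le I+CD^{-1}e^B(\alpha+D^{1/3})^2\le CL^{2/3}D^{-13/30}.$$

Take $f=\min((x-D^{1/3})_+,1)$ and $M=\sup_{t\ge1}\Pi$. Cauchy-Schwarz gives $|\partial_t\langle f\rangle|=|\int f'J\,dr|\le\sqrt{D\Pi}$. Hence $\langle f\rangle_t\le o(1)+t\sqrt{DM}$ for all $t$.

By (6), $z\hat h(r,z)\ge e^{-z\mathcal T}$ for $z>0$. At $z=1/\mathcal T$ we obtain

$$c\le e^{-1}\int f\,d\mu\le z\int_0^\infty e^{-zt}\langle f\rangle_t\,dt\le o(1)+\mathcal T\sqrt{DM}.$$

Thus $M\ge cL^{-4/3}D^{-2/15}\gg\Pi(1)$, and $\Pi$ has a peak. This completes the proof of the theorem. ∎

### 4.4 Shannon Entropy

Fix $T\in(T_0,T_{sp})$, and let $\lambda_1t$ range over a compact subset of $(0,\infty)$. By (10) and (12), $p$ is within $e^{-c/D}$ in $L^1$ of a mixture of the two normalized well distributions. The weight of the large well tends to $\bar q=1-e^{-\lambda_1t}$. This is the familiar two-state reduction of metastable dynamics [17].

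The entropies of $p$ and of the mixture differ by $o(1)$. On $(0,r_l+1)$ both densities are at most $e^{C/D}$, and we use

$$|v\ln v-v'\ln v'|\le C\sqrt{|v-v'|}+|v-v'|\big(1+\ln_+\max(v,v')\big).$$

Beyond $r_l+1$ both densities are at most $2\mu$, and their contributions vanish. Laplace's method then gives, uniformly,

$$S-\tfrac12\ln(2\pi eD)\ \to\ -(1-\bar q)\ln\big[(1-\bar q)\sqrt\alpha\big]-\bar q\ln\big[\bar q\sqrt{\alpha_l}\big].$$

The limit is strictly concave in $\bar q$, with its maximum at $\bar q/(1-\bar q)=\sqrt{\alpha/\alpha_l}$. So $S$ has a peak at

$$t_S\sim\frac{2\pi\,e^{\Delta G/D}}{\sqrt{\alpha\beta}}\,\ln\Big(1+\sqrt{\frac{\alpha}{\alpha_l}}\Big).$$

At fixed $T$ we have $B\gg L$, so part (a) applies. The entropy production rate is strictly decreasing through $t_S$, as it is at every other time.

## 5 Conclusion

We have shown that, at weak noise, the entropy production rate of the small-to-large RN-AdS transition changes from peaked to strictly decreasing at

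$$\Delta G=(2+o(1))\,D\ln\frac1D .$$

This threshold confines the peak to a narrow band below the spinodal. Let $r_*$ be the spinodal radius, given by $16\pi Pr_*^2=1-\sqrt{1-P/P_c}$, and put $\kappa_*=|G'''(r_*)|/2=\sqrt{1-P/P_c}/(2r_*^2)$. Near $T_{sp}$ the barrier is $\Delta G\sim\frac43[2\pi r_*(T_{sp}-T)]^{3/2}\kappa_*^{-1/2}$. The band therefore has width

$$T_{sp}-T\sim\frac{\kappa_*^{1/3}}{2\pi r_*}\Big(\frac32D\ln\frac1D\Big)^{2/3}.$$

Weak noise also has a direct gravitational meaning. Restore the charge $Q$, impose the Einstein relation $D=T$, and rescale to unit charge at fixed $T/T_c$ and $P/P_c$. The effective noise is then $T/Q\asymp1/S_{BH}$, where $S_{BH}$ is the Bekenstein-Hawking entropy. For black holes of large charge the threshold reads

$$\Delta G/T=(2+o(1))\ln S_{BH}.$$

In general, the dissipation peak does not mark the transition. For barriers of order $D\ln(1/D)$ it marks the end of the build-up of the escape flux, when only a vanishing fraction of the ensemble has crossed. For higher barriers the transition proceeds with no peak at all.

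These results are asymptotic and concern the initial state $\delta(r-r_s)$ used in [7]. We have not computed $D_0$, resolved the band $B=2L+o(L)$, or located the peak when $B=o(L)$.
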